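\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Resolving Implications in Non-Commutative Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akbar Tabatabai asked whether every abstract implication that internalizes its monoidal structure is representable in a non-commutative spacetime. We prove that it is, and that the spacetime can be taken to consist of binary relations. We then determine how much more of the structure can be preserved. Internalized meets can always be preserved, and so can internalized joins if the corresponding meets are internalized too. These representations also respect residuals and send finite algebras to finite spacetimes. The condition on meets cannot be dropped: for finite joins alone, the representable algebras are not finitely axiomatizable. For commutative algebras, we construct a single representation that preserves every meet, join and residual preserved by any representation. As an application, we axiomatize the modality-free fragment of the sub-structural logic of spacetime.
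\end{abstract}

\section{Introduction}
\begin{quote}
\textit{Adjoint functors arise everywhere.} \cite{Mac}
\end{quote}

An implication turns the assertion that $a$ entails $b$ into a proposition $a \to b$. The least we can ask of it is to record that entailment is reflexive and transitive, and a monoidal poset with such an operation is called a \emph{strong algebra} in \cite{AT}. These axioms tell us how to compose implications, but not how to use one. For that we need an adjunction. The proposal of \cite{AT} is to obtain it from time. A \emph{non-commutative spacetime} is a quantale with a past modality $\nabla$, and its implication is determined by
\[
a \otimes \nabla x \leq b \quad \text{iff} \quad x \leq a \to b.
\]
To \emph{resolve} an abstract implication is to embed its algebra into such a spacetime. Which implications can be resolved?\\

There is one evident obstacle. Multiplying $a \otimes \nabla(a \to b) \leq b$ by $c$ on the left gives
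\[
a \to b \;\leq\; c \otimes a \to c \otimes b, \tag{M}
\]
so a resolvable implication must \emph{internalize the monoidal structure}. Whether (M) is sufficient is the question left open in \cite[Section 6]{AT}. A positive answer is given there under each of three additional hypotheses: the multiplication has a left residual which is also internalized, the multiplication is the meet, or the adjoint $\nabla$ is already present \cite[Theorems 6.2--6.4]{AT}. In general, only a representation of the form $F(a) \to F(b)$, with a correcting map $F$, is obtained \cite[Theorem 6.1]{AT}. The case of meets builds on the work of Celani and Jansana on strict implication; see \cite{CJ}. It is also the setting of the later representation theorems in \cite{Geo}, \cite{AAM1} and \cite{AAM2}. A related class of commutative lattice-ordered monoids is studied in \cite{CSS}. We know of no earlier answer to the general question.\\

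We will show that (M) is sufficient. This leads to a stronger question. A strong algebra usually has meets, joins or residuals, and a representation can preserve these only if the implication internalizes them. Is internalization always enough? For the lattice operations, let $\kappa$ and $\lambda$ each stand for one of ``no'', ``all finite'' and ``all'', in this increasing order. Our main result is the following dichotomy:
\begin{quote}
\emph{Internalizing the monoidal structure, $\kappa$ joins and $\lambda$ meets guarantees a resolution that preserves them if and only if $\kappa \leq \lambda$.}
\end{quote}
In the positive cases no distributivity of meets over joins is needed, and finite algebras have finite resolutions. In the case of finite joins without meets, no finite list of first-order axioms characterizes the resolvable algebras. This contrasts with the situation for $\otimes=\wedge$, where distributivity and the internalization of joins are the only further conditions \cite[Theorem 6.3]{AT}.\\

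The paper is organized as follows. Section \ref{Pre} fixes the terminology and collects the necessary conditions. Section \ref{Rel} answers the original question by a relational construction. Sections \ref{Rep} and \ref{Joins} prove the two halves of the dichotomy. Section \ref{Com} treats commutative algebras, where individual meets and joins can be handled. Finally, Section \ref{Log} applies the representation to the logics of spacetime.

\section{Preliminaries}\label{Pre}
We follow the terminology of \cite{AT}, and we cite that paper by the numbering of its arXiv version. A \emph{monoidal poset} $(A, \leq, \otimes, e)$ is a monoid with a partial order for which the multiplication is monotone. We write $ab$ for $a \otimes b$ and let it bind more strongly than $\to$. The least and greatest elements, if they exist, are $0$ and $\top$. The \emph{left residual} $a \backslash b$ and the \emph{right residual} $b/a$, if they exist, are the greatest $x$ with $ax \leq b$ and with $xa \leq b$, respectively. A \emph{quantale} is a complete monoidal poset whose multiplication distributes over all joins on both sides. A monotone map $f$ is \emph{oplax} if $f(e) \leq e$ and $f(ab) \leq f(a)f(b)$, and \emph{strict monoidal} if these are equalities.

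\begin{dfn}
A \emph{strong algebra} $\A$ is a monoidal poset with an operation $\to$, antitone in its first argument and monotone in its second, such that
\[
e \leq a \to a, \qquad (a \to b)(b \to c) \leq a \to c.
\]
It \emph{internalizes its monoidal structure} if it satisfies (M). It \emph{internalizes its closed monoidal structure} if, in addition, all left residuals exist and $ca \to b \leq a \to (c \backslash b)$. An \emph{embedding} of strong algebras is a strict monoidal order embedding that preserves $\to$.
\end{dfn}

\begin{dfn}
A \emph{non-commutative spacetime} $\Sp=(\mathscr{X}, \nabla)$ is a quantale with an oplax map $\nabla: \mathscr{X} \to \mathscr{X}$ that preserves all joins. It is a strong algebra with the implication defined by
\begin{equation}\label{adj}
a\, \nabla x \leq b \quad \text{iff} \quad x \leq a \to b;
\end{equation}
see \cite[Theorem 5.7]{AT}. A strong algebra is a \emph{reduct of a temporal algebra} if it has a monotone operation $\nabla$ satisfying \eqref{adj}.
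\end{dfn}

Throughout, $\kappa$ and $\lambda$ range over $0<\omega<\infty$. No family is $0$-small, the $\omega$-small families are the finite ones, including the empty family, and every family is $\infty$-small. A \emph{$\kappa$-join} is the join of a $\kappa$-small family, and similarly for meets.

\begin{dfn}
A strong algebra \emph{internalizes $\lambda$-meets} if it has all $\lambda$-meets and they satisfy $a \to \bigwedge_j b_j=\bigwedge_j (a \to b_j)$. It \emph{internalizes $\kappa$-joins} if it has all $\kappa$-joins, its multiplication distributes over them on both sides, and they satisfy $(\bigvee_j a_j) \to b=\bigwedge_j (a_j \to b)$.
\end{dfn}

We will also use three of the schemes of \cite[Section 7]{AT}. Each has a counterpart without $\nabla$:
\begin{center}
\begin{tabular}{ll@{\qquad\qquad}ll}
$(P)$ & $\nabla x \leq x$ & $(P')$ & $b \leq a \to ab$\\
$(F)$ & $x \leq \nabla x$ & $(F')$ & $a(a \to b) \leq b$\\
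$(wF)$ & $\nabla x=0$ implies $x=0$ & $(wF')$ & $e \to 0=0$
\end{tabular}
\end{center}

\begin{lem}\label{Nec}
Let $h$ be an embedding of a strong algebra $\A$ into a non-commutative spacetime $\Sp$. Then $\A$ satisfies \emph{(M)}. Moreover:
\begin{itemize}
\item[$(i)$] If $h$ preserves a meet $m=\bigwedge_j b_j$, then $a \to m=\bigwedge_j (a \to b_j)$, and $h$ preserves this meet.
\item[$(ii)$] If $h$ preserves a join $s=\bigvee_j a_j$, then $csd=\bigvee_j ca_jd$ and $s \to b=\bigwedge_j(a_j \to b)$, and $h$ preserves this join and this meet.
\item[$(iii)$] If $h$ preserves a residual $c \backslash b$, then $ca \to b=a \to (c \backslash b)$.
\item[$(iv)$] If $\Sp$ satisfies $(P)$ or $(F)$, then $\A$ satisfies its counterpart. The same holds for $(wF)$ if $h$ preserves $0$.
\end{itemize}
\end{lem}
\begin{proof}
An order embedding reflects inequalities, meets and joins, so it suffices to check the laws in $\Sp$. We derived (M) in the Introduction. For each equation involving $\to$ in $(i)$--$(iii)$, the two sides have the same lower bounds by \eqref{adj}. Finally, $(P)$ gives $a \nabla b \leq ab$, $(F)$ gives $a(a \to b) \leq a \nabla(a \to b) \leq b$, and $(wF)$ applies to $\nabla(e \to 0)=0$.
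\end{proof}

\begin{lem}\label{Completion}
Let $M$ be a monoidal poset with $\kappa$-joins over which its multiplication distributes, and let $\nabla: M \to M$ be oplax and preserve $\kappa$-joins. Then there are a non-commutative spacetime $\Sp$ and a strict monoidal order embedding $k: M \to \Sp$ that preserves $\nabla$ and $\kappa$-joins, such that every element of $\Sp$ is a join of elements of $k[M]$. If $M$ is finite, so is $\Sp$.
\end{lem}
\begin{proof}
For $\kappa=\infty$, take $M$ itself. For $\kappa=0$ and $\kappa=\omega$, take the downsets and the ideals of $M$, respectively, with $k(x)=\dn x$, $I \otimes J=\dn(IJ)$ and $\nabla I=\dn \nabla[I]$. See \cite[Theorems 2.21 and 2.23]{AT}.
\end{proof}

\section{Relational Spacetimes}\label{Rel}
Let $(X, \preceq)$ be a preordered set and $f: X \to X$ a monotone map. A relation $R$ on $X$ is \emph{compatible} if $u' \preceq u \mathrel{R} v \preceq v'$ implies $u' \mathrel{R} v'$. The compatible relations, also known as weakening relations \cite{JL}, form a quantale under inclusion, with unit $\preceq$ and multiplication
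\[
R;S=\{(u, w) \mid \exists v \; (u \mathrel{R} v \mathrel{S} w)\}.
\]
Define
\[
\nabla R=\{(p, q) \mid \exists (u, v) \in R \; (p \preceq f(u) \text{ and } f(v) \preceq q)\}.
\]
This map preserves unions and satisfies $\nabla(R;S) \subseteq \nabla R; \nabla S$. Since $f$ is monotone, $\nabla({\preceq}) \subseteq {\preceq}$. We call the result the \emph{relational spacetime} of $(X, \preceq, f)$. It is the ordered version of \cite[Example 5.5]{AT}, and it does not change if we identify equivalent points to make $X$ a poset. By \eqref{adj}, its implication is
\begin{equation}\label{relimp}
R \to S=\{(u, v) \mid \forall w \; (w \mathrel{R} f(u) \text{ implies } w \mathrel{S} f(v))\}.
\end{equation}

In the following proof the points are words. On words of length one, the construction is the Cayley-type representation of ordered monoids that goes back to Zaretskii \cite{Zar}. Each further letter supplies the witnesses $w$ needed in \eqref{relimp}. The idea of letting a shift of coordinates act as time appears in the proof of \cite[Theorem 6.1]{AT}.

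\begin{thm}\label{RelRep}
For any strong algebra $\A$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $\A$ internalizes its monoidal structure.
\item[$(ii)$] $\A$ embeds into a non-commutative spacetime.
\item[$(iii)$] $\A$ embeds into a relational spacetime.
\end{itemize}
\end{thm}
\begin{proof}
By Lemma \ref{Nec}, we only have to derive $(iii)$ from $(i)$. Let $X$ be the set of non-empty finite words over $A$. Write $\seq{c}$ for a one-letter word and $\seq{c, u}$ for the word $u \in X$ with $c$ put in front. We define relations $R_a$ between words of equal length, for all $a \in A$ at once, by recursion:
\[
\seq{c} \mathrel{R_a} \seq{d} \;\text{ iff }\; c \leq ad,
\qquad\qquad
\seq{c, u} \mathrel{R_a} \seq{d, v} \;\text{ iff }\; u \mathrel{R_{c \to ad}} v.
\]
By induction on the length, $a \leq b$ implies $R_a \subseteq R_b$. The converse holds because $\seq{a} \mathrel{R_a} \seq{e}$. Another induction, using $e \leq c \to c$, shows that $R_e$ is reflexive. Hence every $R_{c \to c}$ is reflexive.

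We next prove $R_a;R_b \subseteq R_{ab}$, again by induction on the length and for all $a, b$ at once. For one-letter words, $c \leq ad$ and $d \leq bg$ imply $c \leq abg$. Suppose that $\seq{c, u} \mathrel{R_a} \seq{d, v} \mathrel{R_b} \seq{g, w}$. By the induction hypothesis, $(u, w) \in R_{(c \to ad)(d \to bg)}$. By (M),
\[
(c \to ad)(d \to bg) \leq (c \to ad)(ad \to abg) \leq c \to abg,
\]
so $\seq{c, u} \mathrel{R_{ab}} \seq{g, w}$.

For the opposite inclusion, let $x \mathrel{R_{ab}} z$, and obtain $y$ from $z$ by replacing its first letter $g$ with $bg$. The conditions defining $x \mathrel{R_a} y$ and $x \mathrel{R_{ab}} z$ are identical. Moreover, $y \mathrel{R_b} z$, since $bg \leq bg$ and $R_{bg \to bg}$ is reflexive. Thus $R_a;R_b=R_{ab}$.

It follows that ${\preceq}=R_e$ is a preorder and that each $R_a$ is compatible with it. Put $f(u)=\seq{e, u}$. This map is monotone because $e \leq e \to e$. It remains to show that $R_{a \to b}=R_a \to R_b$.

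Let $u \mathrel{R_{a \to b}} v$ and $w \mathrel{R_a} f(u)$. Then $w=\seq{c, t}$ with $t \mathrel{R_{c \to a}} u$. Since $(c \to a)(a \to b) \leq c \to b$, we get $t \mathrel{R_{c \to b}} v$, that is, $w \mathrel{R_b} f(v)$. Hence $(u, v) \in R_a \to R_b$ by \eqref{relimp}.

Conversely, let $(u, v) \in R_a \to R_b$. As $R_{a \to a}$ is reflexive, $\seq{a, u} \mathrel{R_a} f(u)$. Therefore $\seq{a, u} \mathrel{R_b} f(v)$, which means $u \mathrel{R_{a \to b}} v$.
\end{proof}

\begin{rem}
Theorem \ref{RelRep} says exactly when the correcting map $F$ can be removed from \cite[Theorem 6.1]{AT}. If $F$ is kept, then $\nabla$ can always be removed instead. Given any strong algebra $\A$, let $M$ be the disjoint union of the posets $A$, $A^A$ and $\{*\}$. Extend the multiplication of $A$ by $xg=g$, $(gx)(t)=g(t)x$ and $gg'=*$, for $x \in A$ and $g, g' \in A^A$, with $*$ absorbing. This is a monoidal poset. Put $g_a(t)=t \to a$. As in \cite[Section 6]{AT}, transitivity and evaluation at $t=a$ show that $g_a \xi \leq g_b$ iff $\xi \in A$ and $\xi \leq a \to b$. On the downsets of $M$, define $F(I)=\dn\{g_a \mid a \in I \cap A\}$. Then $\dn(a \to b)=F(\dn a) \backslash F(\dn b)$.
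\end{rem}

\section{Representation Theorems}\label{Rep}
Relational spacetimes are distributive as lattices, so they cannot preserve the meets and joins of an arbitrary strong algebra. We need a second construction. Its idea is to describe a new proposition $\xi$ by the pairs $(a, b)$ of old propositions for which $a\xi \leq b$. The relations that arise are the order-theoretic form of one-sided Tambara modules, or strong profunctors. See \cite{PS}, and \cite{Asada} for their connection with arrows in programming. The main point below is that an implication satisfying (M) induces a temporal modality on them.

\begin{thm}\label{Main}
Let $\kappa \leq \lambda$ and let $\A$ be a strong algebra that internalizes its monoidal structure, $\kappa$-joins and $\lambda$-meets. Then there are a non-commutative spacetime $\Sp$ and an embedding $i: \A \to \Sp$ that preserves $\kappa$-joins and $\lambda$-meets. They can be chosen so that all of the following hold:
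\begin{itemize}
\item[$(i)$] If $\A$ is finite, so is $\Sp$.
\item[$(ii)$] The map $i$ preserves all existing right residuals. If $\A$ internalizes its closed monoidal structure, $i$ preserves the left residuals too.
\item[$(iii)$] If $\A$ is a reduct of a temporal algebra, $i$ preserves $\nabla$.
\item[$(iv)$] If $\A$ satisfies $(P')$ or $(F')$, then $\Sp$ satisfies $(P)$ or $(F)$, respectively. If $\kappa \neq 0$, the same holds for $(wF')$ and $(wF)$.
\item[$(v)$] If $e$ is the greatest element of $\A$, the same is true in $\Sp$.
\end{itemize}
\end{thm}
\begin{proof}
Call a relation $\rho \subseteq A \times A$ a \emph{transition} if it satisfies:
\begin{itemize}
\item[(T1)] $a' \leq a \mathrel{\rho} b \leq b'$ implies $a' \mathrel{\rho} b'$.
\item[(T2)] $a \mathrel{\rho} b$ implies $ca \mathrel{\rho} cb$.
\item[(T3)] If $a \mathrel{\rho} b_j$ for all $j$ in a $\lambda$-small index set, then $a \mathrel{\rho} \bigwedge_j b_j$.
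\item[(T4)] If $a_j \mathrel{\rho} b$ for all $j$ in a $\kappa$-small index set, then $(\bigvee_j a_j) \mathrel{\rho} b$.
\end{itemize}
If $\A$ internalizes its closed monoidal structure, we also require:
\begin{itemize}
\item[(T5)] $ca \mathrel{\rho} b$ implies $a \mathrel{\rho} (c \backslash b)$.
\end{itemize}
Let $M$ be the set of transitions, ordered by \emph{reverse} inclusion: $\rho \sqsubseteq \sigma$ iff $\rho \supseteq \sigma$. Any intersection of transitions is a transition, so joins in $M$ are intersections. All the arguments below about small families also apply to the empty family.\\

\textit{Step 1: the multiplication.} We claim that $\rho;\sigma$ is a transition whenever $\rho$ and $\sigma$ are. Conditions (T1) and (T2) are immediate. For (T3) and (T4), use (T1) and the same condition for $\rho$ and $\sigma$ to see that
\begin{align}
a \mathrel{\rho} b_j \mathrel{\sigma} d_j \text{ for all } j \quad &\text{implies} \quad a \mathrel{\rho} \big({\textstyle\bigwedge_j} b_j\big) \mathrel{\sigma} \big({\textstyle\bigwedge_j} d_j\big), \label{mid1}\\
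a_j \mathrel{\rho} b_j \mathrel{\sigma} d \text{ for all } j \quad &\text{implies} \quad \big({\textstyle\bigvee_j} a_j\big) \mathrel{\rho} \big({\textstyle\bigvee_j} b_j\big) \mathrel{\sigma} d. \label{mid2}
\end{align}
For (T5), let $ca \mathrel{\rho} b \mathrel{\sigma} d$. Since $c(c \backslash b) \leq b$, we have $c(c \backslash b) \mathrel{\sigma} d$, and so $a \mathrel{\rho} (c \backslash b) \mathrel{\sigma} (c \backslash d)$.

For $x \in A$, define
\[
r_x=\{(a, b) \mid ax \leq b\}.
\]
This is a transition, where (T4) uses distributivity in $\A$. We have $r_x;r_y=r_{xy}$, and $r_e$ is a unit for composition by (T1). Hence $M$ is a monoidal poset and $r$ is strict monoidal. By distributivity in $\A$ again, $r$ preserves $\kappa$-joins.

The multiplication of $M$ distributes over $\kappa$-joins, that is,
\[
\rho;\bigcap_j \sigma_j=\bigcap_j (\rho;\sigma_j), \qquad \Big(\bigcap_j \rho_j\Big);\sigma=\bigcap_j (\rho_j;\sigma)
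\]
for $\kappa$-small families. The inclusions from left to right are trivial. If $a \mathrel{\rho} b_j \mathrel{\sigma_j} d$ for all $j$, then $b=\bigwedge_j b_j$ exists because $\kappa \leq \lambda$, and $a \mathrel{\rho} b \mathrel{\sigma_j} d$ for all $j$ by (T3) and (T1). If $a \mathrel{\rho_j} b_j \mathrel{\sigma} d$ for all $j$, use $b=\bigvee_j b_j$, (T1) and (T4).\\

\textit{Step 2: two equivalences.} For every transition $\rho$,
\begin{equation}\label{key}
\rho \sqsubseteq r_x \;\text{ iff }\; e \mathrel{\rho} x,
\qquad\qquad
r_a;\rho \sqsubseteq r_b \;\text{ iff }\; a \mathrel{\rho} b.
\end{equation}
For the first, one direction follows from $(e, x) \in r_x$. For the other, if $e \mathrel{\rho} x$ and $ax \leq b$, then $a \mathrel{\rho} ax \leq b$ by (T2). For the second, the first equivalence reduces $r_a;\rho \sqsubseteq r_b$ to the existence of $c$ with $a \leq c \mathrel{\rho} b$, which means $a \mathrel{\rho} b$. In particular, $r_y \sqsubseteq r_x$ iff $y \leq x$, so $r$ is an order embedding.\\

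\textit{Step 3: the modality.} Define
\[
\nabla \rho=\{(a, b) \mid e \mathrel{\rho} (a \to b)\}.
\]
This is a transition. Indeed, (T1) follows from the monotonicity properties of $\to$, (T2) from (M), and (T5) from the internalization of the closed structure. Conditions (T3) and (T4) both follow from (T3) for $\rho$, by $\kappa \leq \lambda$ and the equations
\[
a \to \bigwedge_j b_j=\bigwedge_j (a \to b_j), \qquad \Big(\bigvee_j a_j\Big) \to b=\bigwedge_j (a_j \to b).
\]
The map $\nabla$ preserves intersections, hence all joins of $M$. It is also oplax. First, $a \leq b$ implies $e \leq a \to b$, so $\nabla r_e \sqsubseteq r_e$. Secondly, suppose that $(a, b) \in \nabla \rho$ and $(b, d) \in \nabla \sigma$. By (T2) for $\sigma$,
\[
e \mathrel{\rho} (a \to b) \mathrel{\sigma} (a \to b)(b \to d) \leq a \to d.
\]
Thus $(a, d) \in \nabla(\rho;\sigma)$, which proves $\nabla(\rho;\sigma) \sqsubseteq \nabla \rho;\nabla \sigma$. Finally, \eqref{key} gives
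\begin{equation}\label{imp}
r_a;\nabla \rho \sqsubseteq r_b \quad \text{iff} \quad e \mathrel{\rho} (a \to b) \quad \text{iff} \quad \rho \sqsubseteq r_{a \to b}.
\end{equation}

\textit{Step 4: two restrictions.} If $\A$ satisfies $(P')$, keep only the transitions with $\nabla \rho \sqsubseteq \rho$. These include every $r_x$, since $ax \leq b$ implies $x \leq a \to ax \leq a \to b$. If $e$ is the greatest element of $\A$, keep only the transitions with $\rho \sqsubseteq r_e$, which again include every $r_x$. As $\nabla$ is oplax and preserves joins, both classes are closed under composition, joins and $\nabla$. We continue to write $M$ for what remains. The equivalences \eqref{key} and \eqref{imp} still hold in it.\\

\textit{Step 5: the embedding.} Apply Lemma \ref{Completion} to get $k: M \to \Sp$, and put $i(x)=k(r_x)$. This is a strict monoidal order embedding that preserves $\kappa$-joins. An element of $\Sp$ is determined by the elements $k(\rho)$ below it, and $k(\rho) \leq i(x)$ iff $e \mathrel{\rho} x$. Now
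\begin{align*}
k(\rho) \leq i(a) \to i(b) \quad &\text{iff} \quad r_a;\nabla \rho \sqsubseteq r_b &&\text{iff} \quad e \mathrel{\rho} (a \to b),\\
k(\rho) \leq {\textstyle\bigwedge_j} i(b_j) \quad &\text{iff} \quad e \mathrel{\rho} b_j \text{ for all } j &&\text{iff} \quad e \mathrel{\rho} {\textstyle\bigwedge_j} b_j,\\
k(\rho) \leq i(b)/i(a) \quad &\text{iff} \quad \exists c\; (e \mathrel{\rho} c \text{ and } ca \leq b) &&\text{iff} \quad e \mathrel{\rho} (b/a),\\
k(\rho) \leq i(a) \backslash i(b) \quad &\text{iff} \quad a \mathrel{\rho} b &&\text{iff} \quad e \mathrel{\rho} (a \backslash b).
\end{align*}
The first line is \eqref{imp}. The second holds for $\lambda$-small families by (T1) and (T3). The third follows from \eqref{key} for $\rho;r_a$, whenever $b/a$ exists. The fourth follows from \eqref{key}, (T1), (T2) and (T5), whenever (T5) is imposed. So $i$ is an embedding that preserves $\lambda$-meets and satisfies $(ii)$.

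Part $(i)$ holds because $M$ is a set of relations on $A$. For $(iii)$, note that $\nabla r_x=\{(a, b) \mid x \leq a \to b\}=r_{\nabla x}$. Under $(F')$, if $e \mathrel{\rho} (a \to b)$ then $a \mathrel{\rho} a(a \to b) \leq b$, so $\rho \sqsubseteq \nabla \rho$. This inequality and those of Step 4 extend from $k[M]$ to $\Sp$ by taking joins, which gives $(F)$, $(P)$ and $(v)$. Finally, assume $\kappa \neq 0$ and $(wF')$. Then $i(0)=0$, and $\nabla \xi=0$ implies $\xi \leq i(e) \to i(0)=i(0)=0$.
\end{proof}

By Lemma \ref{Nec}, each internalization hypothesis in Theorem \ref{Main} is necessary for the corresponding conclusion. The one hypothesis still to be justified is $\kappa \leq \lambda$.

\section{Joins without Meets}\label{Joins}
Suppose that $e \leq \bigvee_j u_j$ in a quantale. Then every common lower bound $\xi$ of a family $b_j$ satisfies
\[
\xi \leq \bigvee_j \xi u_j \leq \bigvee_j b_ju_j.
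\]
So joins and multiplication together constrain the lower bounds of a family. An implication that does not internalize meets need not respect this constraint. We now turn this observation into examples.\\

For a bounded lattice $L$, write $L^{\circ}=L \setminus \{0, \top\}$. Let $B$ and $U$ be non-trivial complete lattices. Let ${\perp} \subseteq B^{\circ} \times U^{\circ}$ be a relation such that, for all $b \in B^{\circ}$ and $u \in U^{\circ}$, the sets
\[
\{0\} \cup \{u' \mid b \perp u'\} \qquad \text{and} \qquad \{0\} \cup \{b' \mid b' \perp u\}
\]
are principal downsets of $U$ and $B$, respectively. Define a structure $\C(B, U, \perp)$ on the disjoint union
\[
C=\{0, \top\} \sqcup \{e\} \sqcup \{c\} \sqcup B^{\circ} \sqcup U^{\circ}.
\]
The elements $0$ and $\top$ are the bounds. The last four parts keep their own orders and are mutually incomparable. Thus $C$ is a complete lattice, with complete sublattices $B$, $U$ and the four-element Boolean lattice $K=\{0, e, c, \top\}$. Let $e$ be the unit and let $0$ be absorbing. For $x, y \notin \{0, e\}$, put
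\[
xy=\begin{cases} c & \text{if } x \perp y,\\ \top & \text{otherwise.}\end{cases}
\]
Write $x \prec y$ if $x=0$, or $y=\top$, or both $x=e$ and $y \in B^{\circ}$. Finally, let $x \to y$ be the element of $K$ determined by
\begin{equation}\label{Kimp}
e \leq x \to y \;\text{ iff }\; x \leq y, \qquad\qquad c \leq x \to y \;\text{ iff }\; x \prec y.
\end{equation}

\begin{lem}\label{Example}
Let $\C=\C(B, U, \perp)$.
\begin{itemize}
\item[$(i)$] $\C$ is a strong algebra that internalizes its monoidal structure and all joins.
\item[$(ii)$] If $B \setminus \{0\}$ is closed under $\lambda$-meets, then $\C$ internalizes $\lambda$-meets.
\item[$(iii)$] If $b_j \perp u_j$ for all $j$ and $\bigvee_j u_j=\top$, then no embedding of $\C$ into a non-commutative spacetime preserves this join.
\end{itemize}
\end{lem}
\begin{proof}
We first show that $\C$ is a quantale. Neither $c$ nor $\top$ occurs in the relation $\perp$. Hence a product of three elements outside $\{0, e\}$ is $\top$ under either bracketing, and associativity follows. For distributivity, it suffices to show that $\{y \mid xy \leq t\}$ and $\{y \mid yx \leq t\}$ are principal downsets, since then the multiplications have right adjoints. We treat the first set, as the second is symmetric, and we may assume $x \notin \{0, e\}$ and $t \neq \top$. The set contains $0$. It contains $e$ iff $x \leq t$, and it contains $y \notin \{0, e\}$ iff $t=c$ and $x \perp y$. The last two cases exclude each other, because no element of $B^{\circ}$ is below $c$. So the set is $\{0\}$, $\{0, e\}$ or $\{0\} \cup \{y \mid x \perp y\}$, and each of these is principal.

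The relation $\prec$ has the following properties:
\begin{itemize}
\item[(a)] $x' \leq x \prec y \leq y'$ implies $x' \prec y'$.
\item[(b)] $x \prec y \prec z$ implies $x=0$ or $z=\top$.
\item[(c)] $x \prec y$ implies $zx \prec zy$.
\item[(d)] $\{x \mid x \prec y\}$ is $\{0\}$, $\{0, e\}$ or $C$.
\item[(e)] $\{y \mid x \prec y\}$ is $\{\top\}$, $B \setminus \{0\}$ or $C$.
\end{itemize}
Properties (d) and (e) are read off from the definition, and they imply (a). For (b) and (c), we may assume $x \neq 0$, so that $y \in B \setminus \{0\}$. Then $y \prec z$ forces $z=\top$, which is (b). Also $zy=\top$ for all $z \notin \{0, e\}$, and (c) is trivial for $z \in \{0, e\}$.

By \eqref{Kimp} and (a), the operation $\to$ has the required monotonicity, and $e \leq x \to x$. To check $(x \to y)(y \to z) \leq x \to z$, write each factor as a join of the atoms $e$ and $c$ of $K$ and distribute. A term $ee=e$ is covered by the transitivity of $\leq$. A term $ec=c$ or $ce=c$ is covered by (a). A term $cc=\top$ is covered by (b), since $0 \to z=x \to \top=\top$. Condition (M) follows from (c) and the monotonicity of multiplication. By (d), $\bigvee_j x_j \prec y$ iff $x_j \prec y$ for all $j$. The same holds for $\leq$, so all joins are internalized. This proves $(i)$. Part $(ii)$ follows from (e) in the same way.

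For $(iii)$, suppose that $h$ is such an embedding and put $\xi=\nabla h(c)$. Since $c \leq e \to b_j$, we have $\xi \leq h(b_j)$ for all $j$. Therefore
\[
\xi=\xi\, h(e) \leq \xi\, h(\top)=\bigvee_j \xi\, h(u_j) \leq \bigvee_j h(b_ju_j)=h(c).
\]
By \eqref{adj}, $h(c) \leq h(e) \to h(c)$. Hence $c \leq e \to c=0$, a contradiction.
\end{proof}

\begin{thm}(Dichotomy)\label{Dichotomy}
For $\kappa, \lambda \in \{0, \omega, \infty\}$, the following are equivalent:
\begin{itemize}
\item[$(i)$] Every strong algebra that internalizes its monoidal structure, $\kappa$-joins and $\lambda$-meets has an embedding into a non-commutative spacetime that preserves $\kappa$-joins and $\lambda$-meets.
\item[$(ii)$] $\kappa \leq \lambda$.
\end{itemize}
\end{thm}
\begin{proof}
Theorem \ref{Main} gives one direction. For the other, we apply Lemma \ref{Example} in two cases.

Suppose that $\lambda=0<\kappa$. For $n \geq 2$, let $U$ be the powerset of $\{1, \ldots, n\}$, let $B^{\circ}=\{b_1, \ldots, b_n\}$ be an antichain, and let $b_j \perp \{j\}$ be the only instances of $\perp$. Call the resulting algebra $\C_n$. No embedding of $\C_n$ preserves the finite join $\{1\} \vee \cdots \vee \{n\}=\top$.

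Suppose that $\lambda=\omega$ and $\kappa=\infty$. Take the complete chains
\[
U=\{0<u_1<u_2<\cdots<\top\}, \qquad B=\{0<\cdots<b_2<b_1<\top\},
\]
with $b_j \perp u_l$ iff $l \leq j$. The required downsets are $\dn u_j$ and $\dn b_l$. The resulting algebra internalizes all joins and all finite meets, but no embedding preserves $\bigvee_j u_j=\top$.
\end{proof}

One might hope to repair the case of finite joins by finding a missing axiom. The algebras $\C_n$ rule this out, because all their subalgebras with few generators are resolvable. This is a standard way of proving non-finite axiomatizability in algebraic logic; compare Andr\'eka's theorem on relations with union and composition \cite{And}.

\begin{thm}\label{NFA}
Let $\mathbf{J}$ be the class of strong algebras with finite joins that have a finite-join-preserving embedding into a non-commutative spacetime. In the signature $(\vee, 0, \otimes, e, \to)$, the class $\mathbf{J}$ has no axiomatization by universal sentences with a bounded number of variables, and no finite first-order axiomatization.
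\end{thm}
\begin{proof}
We know that $\C_n \notin \mathbf{J}$. Fix $l \leq n$. Removing $b_l$ from $\C_n$ leaves a subalgebra: $b_l$ is an atom, every product is one of its factors or lies in $K$, and every implication lies in $K$. We claim that this subalgebra belongs to $\mathbf{J}$.

Obtain $B'$ from $B$ by deleting $b_l$ and adding a new element $m$ with $0<m<b_j$ for all $j \neq l$. Keep $U$, and let $\perp'$ consist of
\[
b_j \perp' \{j\} \;\text{ for } j \neq l, \qquad\qquad m \perp' S \;\text{ for all non-empty } S \text{ with } l \notin S.
\]
The downsets attached to $b_j$ and $m$ are generated by $\{j\}$ and $\{1, \ldots, n\} \setminus \{l\}$. The downset attached to $S \in U^{\circ}$ is $\{0\}$ if $l \in S$, it is $\dn b_j$ if $S=\{j\}$ with $j \neq l$, and it is $\dn m$ otherwise. So $\C'=\C(B', U, \perp')$ is defined. As $B' \setminus \{0\}$ has the least element $m$, it is closed under all meets. By Lemma \ref{Example} and Theorem \ref{Main}, $\C' \in \mathbf{J}$. Removing the atom $m$ from $\C'$ leaves exactly the same algebra as removing $b_l$ from $\C_n$. Since $\mathbf{J}$ is closed under subalgebras, the claim follows.

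Any set of fewer than $n$ elements of $\C_n$ omits some $b_l$. Hence $\C_n$ satisfies every universal sentence with fewer than $n$ variables that holds in $\mathbf{J}$. This proves the first assertion. The second follows by the \L{}o\'s--Tarski theorem, which says that a first-order sentence preserved under substructures is equivalent to a universal sentence \cite{Hod}.
\end{proof}

\section{Commutative Spacetimes}\label{Com}
The quantales built so far need not be commutative, even when $\A$ is. In this section we keep commutativity. We also obtain a finer preservation theorem, which applies to individual meets and joins and makes no assumption about which of them exist.

\begin{dfn}
Let $\A$ be a strong algebra. A meet is \emph{stable} if it is preserved by every map of the form
\[
x \mapsto a_n \to (a_{n-1} \to \cdots (a_1 \to x) \cdots).
\]
A join $s=\bigvee_j s_j$ is \emph{stable} if, for all $a$ and $c$, we have $as=\bigvee_j as_j$ and $as \to c=\bigwedge_j (as_j \to c)$, and the latter meet is stable. A residual $a \backslash b$ is \emph{stable} if $ac \to b=c \to (a \backslash b)$ for all $c$.
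\end{dfn}

By Lemma \ref{Nec}, a meet, join or left residual that is preserved by some embedding into a non-commutative spacetime must be stable. So the preservation in the next theorem is the best possible. Its proof uses the closure construction of phase semantics \cite{Gir} and residuated frames \cite{GJ}.

\begin{thm}\label{ComRep}
Let $\A$ be a commutative strong algebra that internalizes its monoidal structure. Then there are a commutative quantale $\mathscr{X}$, a join-preserving oplax map $\nabla$ on $\mathscr{X}$, and an embedding $i: \A \to (\mathscr{X}, \nabla)$ that preserves all stable meets, joins and residuals. Moreover:
\begin{itemize}
\item[$(i)$] $\nabla$ preserves binary multiplication.
\item[$(ii)$] $\nabla$ is strict monoidal iff, in $\A$, $e \leq a \to b$ implies $a \leq b$.
\item[$(iii)$] If the monoidal structure of $\A$ is its meet structure, then $\mathscr{X}$ is a locale.
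\end{itemize}
\end{thm}
\begin{proof}
Let $W$ be the set of non-empty finite words over $A$, with the notation of Theorem \ref{RelRep}. Multiply two words letter by letter, after padding the shorter one with $e$'s at its end. Then $W$ is a commutative monoid with unit $\seq{e}$. The map $f(w)=\seq{e, w}$ satisfies $f(wv)=f(w)f(v)$ and $\seq{a}f(w)=\seq{a, w}$. Define a relation $\vdash$ between $W$ and $A$ by
\[
\seq{a} \vdash b \;\text{ iff }\; a \leq b, \qquad\qquad \seq{a, w} \vdash b \;\text{ iff }\; w \vdash a \to b.
\]
It is upward closed on the right. We need three more properties:
\begin{itemize}
\item[(a)] $w \vdash b$ implies $\seq{a}w \vdash ab$.
\item[(b)] $w \vdash b$ and $v \vdash c$ imply $wv \vdash bc$.
\item[(c)] $w \vdash b$ and $v\seq{b} \vdash c$ imply $vw \vdash c$.
\end{itemize}
Property (a) is monotonicity if $w$ has one letter, and follows from (M) otherwise.

We prove (b) by induction on the length. If either word has one letter, use (a). If $w=\seq{d, w'}$ and $v=\seq{a, v'}$, the induction hypothesis, (M) and commutativity give
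\[
w'v' \vdash (d \to b)(a \to c) \leq (da \to ba)(ba \to bc) \leq da \to bc,
\]
that is, $wv \vdash bc$.

For (c), if $v=\seq{a}$ then $ab \leq c$ and (a) applies. Let $v=\seq{a, v'}$, so that $v' \vdash ab \to c$. If $w=\seq{d}$, then $d \leq b$ and hence $v' \vdash ad \to c$, as required. If $w=\seq{d, w'}$, then $w' \vdash d \to b \leq ad \to ab$. By (b), $w'v' \vdash (ad \to ab)(ab \to c) \leq ad \to c$, as required.\\

Call a subset of $W$ \emph{closed} if it is an intersection of sets of the form
\[
[v, c]=\{w \in W \mid vw \vdash c\},
\]
and let $\gamma$ be the associated closure operator. The preimage of a closed set under multiplication by a word is closed, so $\gamma(Y)\gamma(Z) \subseteq \gamma(YZ)$. Thus $\gamma$ is a quantic nucleus, and the closed sets form a commutative quantale $\mathscr{X}$ with $Y \otimes Z=\gamma(YZ)$ and unit $\gamma\{\seq{e}\}$. Its meets are intersections and its joins are closures of unions; see \cite{Ros}.

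Preimages of closed sets under $f$ are also closed, since
\[
f^{-1}[\seq{a}, c]=[\seq{e}, a \to c], \qquad f^{-1}[\seq{a, v}, c]=[v, a \to c].
\]
Hence $\nabla Y=\gamma(f[Y])$ has the right adjoint $f^{-1}$ on $\mathscr{X}$, and $\nabla \gamma(Z)=\gamma(f[Z])$ for every $Z \subseteq W$. So $\nabla$ preserves all joins and, as $f$ does, binary multiplication.

Put $i(b)=\{w \mid w \vdash b\}$. This is a closed set containing $\seq{b}$, and by (c) it equals $\gamma\{\seq{b}\}$. The first description shows that $i$ is an order embedding, and the second that it is strict monoidal. Since $\seq{e, e} \vdash e$, we have $\nabla i(e)=\gamma\{\seq{e, e}\} \subseteq i(e)$, so $\nabla$ is oplax. For closed $Y$,
\[
i(a) \otimes \nabla Y \subseteq i(b) \quad \text{iff} \quad \seq{a, w} \vdash b \text{ for all } w \in Y \quad \text{iff} \quad Y \subseteq i(a \to b).
\]
Therefore $i$ is an embedding of strong algebras.\\

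If $m=\bigwedge_j b_j$ is stable, then unfolding the definition of $\vdash$ shows that $w \vdash m$ iff $w \vdash b_j$ for all $j$. So $i$ preserves this meet. If $s=\bigvee_j s_j$ is stable, then $v\seq{s} \vdash c$ iff $v\seq{s_j} \vdash c$ for all $j$. For $v=\seq{a}$ this follows from $as=\bigvee_j as_j$, and for $v=\seq{a, v'}$ from the stability of the meet $as \to c$. Hence $\gamma\{\seq{s}\}$ is the closure of the set of all $\seq{s_j}$, which is $\bigvee_j i(s_j)$. If $a \backslash b$ is stable, then $\seq{a}w \vdash b$ iff $w \vdash a \backslash b$, by residuation for one-letter words and by stability for longer ones. So $i(a) \backslash i(b)=i(a \backslash b)$.

We have already proved $(i)$. For $(ii)$, if $\nabla$ preserves the unit, the stated condition follows from \eqref{adj}. Conversely, assume the condition. It is enough to show that $v\seq{e, e} \vdash c$ implies $v \vdash c$, for then $\seq{e} \in \gamma\{\seq{e, e}\}$. For one-letter $v$ this is the assumption, and for longer $v$ we have $v\seq{e, e}=v$.

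For $(iii)$, we have $e=\top$ and $a \to e=e$, so $i(e)=W$ is the greatest element of $\mathscr{X}$. Also $ww=w$ for all words, so $Y \subseteq Y \otimes Y$. Together these give $Y \otimes Z=Y \cap Z$.
\end{proof}

\begin{rem}
Without commutativity, stability does not suffice. In $\C_n$, each map $x \to (-)$ sends $K$ into $K$ and preserves its meets: it is monotone, it preserves $\top$, and $(x \to e) \wedge (x \to c)=x \to 0$ by \eqref{Kimp}. Since all implications lie in $K$, every join of $\C_n$ is stable. Yet one of them is preserved by no embedding.
\end{rem}

\section{Logics of Weak Implications}\label{Log}
The $\nabla$-free fragments of the structural logics $i\mathbf{STL}(\mathcal{R})$, for $\mathcal{R} \subseteq \{P, F, wF\}$, are identified with sub-intuitionistic logics in \cite[Theorem 9.4]{AT}. Theorem \ref{Main} lets us axiomatize the $\nabla$-free fragments of the logics $\mathbf{STL}(\mathcal{R})$ of \cite[Section 7]{AT}, which have no structural rules.\\

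Let $\mathcal{L}=\{\wedge, \vee, \top, \bot, \otimes, 1, \to\}$, where the formula $1$ denotes the unit. The calculus $\mathbf{WL}$ has the usual Lambek-style identity axiom, cut, and axioms and rules for $\wedge, \vee, \top, \bot, \otimes$ and $1$. These are the axioms and rules of $\mathbf{STL}$ that mention neither $\nabla$ nor $\to$. For the implication, it has the rule and axioms
\begin{gather*}
\frac{A \Rightarrow B}{\Rightarrow A \to B}
\qquad\qquad
A \to B,\; B \to C \Rightarrow A \to C\\[1ex]
A \to B \Rightarrow C \otimes A \to C \otimes B\\
(A \to B) \wedge (A \to C) \Rightarrow A \to B \wedge C
\qquad\qquad
\top \Rightarrow A \to \top\\
(A \to C) \wedge (B \to C) \Rightarrow A \vee B \to C
\qquad\qquad
\top \Rightarrow \bot \to C.
\end{gather*}
The calculus $\mathbf{WL}(\mathcal{R})$ adds $B \Rightarrow A \to A \otimes B$ if $P \in \mathcal{R}$, adds $A, A \to B \Rightarrow B$ if $F \in \mathcal{R}$, and adds $1 \to \bot \Rightarrow \bot$ if $wF \in \mathcal{R}$.

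\begin{thm}(Embedding Theorem)
Let $\mathcal{R} \subseteq \{P, F, wF\}$ and let $T$ be any set of $\mathcal{L}$-sequents. An $\mathcal{L}$-sequent is derivable from $T$ in $\mathbf{STL}(\mathcal{R})$ iff it is derivable from $T$ in $\mathbf{WL}(\mathcal{R})$.
\end{thm}
\begin{proof}
We use two facts about the non-commutative spacetimes that satisfy $\mathcal{R}$. The logic $\mathbf{STL}(\mathcal{R})$ is complete for them \cite[Theorem 7.12]{AT}. Also, under any fixed valuation in such a spacetime, its axioms are true and its rules preserve truth; see the proof of \cite[Theorem 7.10]{AT}.

The new axioms are valid in these spacetimes by Lemma \ref{Nec}, so they are derivable in $\mathbf{STL}(\mathcal{R})$. The new rule is the right implication rule of $\mathbf{STL}$ with empty context. This proves the direction from right to left.

For the other direction, preorder the $\mathcal{L}$-formulas by derivability of $A \Rightarrow B$ from $T$ in $\mathbf{WL}(\mathcal{R})$. The new rule and the transitivity axiom make $\to$ antitone in its first argument and monotone in its second. So we can form the Lindenbaum algebra $\A$. The Lambek-style rules make it a bounded lattice with a monoid structure that distributes over finite joins, and $\Gamma \Rightarrow A$ is derivable iff $[\bigotimes \Gamma] \leq [A]$. By the new axioms, $\A$ is a strong algebra that internalizes its monoidal structure, finite meets and finite joins, and it satisfies the counterparts of the schemes in $\mathcal{R}$.

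Theorem \ref{Main}, with $\kappa=\lambda=\omega$, gives an embedding $i$ of $\A$ into a spacetime satisfying $\mathcal{R}$. The valuation $V(p)=i([p])$ satisfies $V(A)=i([A])$ for every $\mathcal{L}$-formula $A$. Hence the $\mathcal{L}$-sequents true under $V$ are exactly those derivable from $T$ in $\mathbf{WL}(\mathcal{R})$. In particular, all members of $T$ are true, and so is everything derivable from $T$ in $\mathbf{STL}(\mathcal{R})$.
\end{proof}

\begin{rem}
We have not treated the two remaining schemes of \cite{AT}, namely $(N)$, which makes $\nabla$ strict monoidal, and $(H)$, which makes it an automorphism, except that Theorem \ref{ComRep}$(ii)$ characterizes the commutative algebras with a resolution satisfying $(N)$. We do not know a comparable description for non-commutative algebras.
\end{rem}

\end{document}
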